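\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bm}{\mathbf m}
\newcommand{\be}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\rme}{\mathrm e}
\newcommand{\hJ}{\hat J}
\newcommand{\sa}{\sqrt{\alpha}}

\begin{document}

\title{Stability thresholds for frozen-in states in synchronous Hebbian neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A noiseless synchronous Hebbian network has frozen-in fixed points or period-two cycles when its self-interaction $J_0$ exceeds the initial overlap $m_0$ in modulus. Metz and Theumann suggested that any positive storage ratio $\alpha$ destroys these states. It is proved here that this is not so. At zero temperature they survive for all times, with a small fraction of the units rearranged, if $(|J_0|-m_0)^2/\alpha$ lies above a threshold, and they break down below it. For both signs of $J_0$ the threshold is determined up to an additive error that vanishes as $\alpha\to0$, together with the rearranged fraction. Synaptic noise is proved to destabilize the states in an Arrhenius time. For $J_0>0$ the activation energy is twice the distance to the zero-temperature threshold, to the same accuracy.
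\end{abstract}

\section{Introduction}

Little's model \cite{Li74} is the basic example of an associative memory whose units are all updated at once. With symmetric couplings its deterministic dynamics ends in a fixed point or in a cycle of period two \cite{GFP85}. Which of the two occurs depends strongly on the self-interaction $J_0$ of the units, as was recognized in the equilibrium theory of Fontanari and K\"oberle \cite{FK87}.

The model has two sources of noise: the temperature $T$ (synaptic noise) and the crosstalk of $\alpha N$ stored patterns (stochastic noise). When both are absent and $|J_0|$ exceeds the initial overlap $m_0$, the network is frozen-in. It keeps its initial state if $J_0>0$, and alternates between that state and its reverse if $J_0<0$. Metz and Theumann \cite{MT08} asked whether these states are stable to noise. They showed that synaptic noise destroys them at $\alpha=0$, and found the same numerically for small $\alpha>0$. Short runs at $T=0$ with the method of Eissfeller and Opper \cite{EO92} led them to suggest that arbitrarily weak stochastic noise has the same effect, so that period-two cycles would fill no finite region of the phase diagram. That conclusion was later restated as a property of the model \cite{MT09}.

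The question is hard to settle with the exact dynamical theory \cite{GDM87,Co00}, because the number of order parameters grows with time and the transients can be very long. Rigorous bounds valid at all times are known near the stored patterns of a network without self-interaction \cite{Ne88,KP88}. Later work on self-interactions includes a one-step stability analysis of the patterns \cite{RST17}. We know of no result on the long-time behavior of the frozen-in states at $\alpha>0$ beyond those of \cite{MT08}.

The purpose of this paper is to settle their stability. We first show that the suggestion of \cite{MT08} is false: at $T=0$ both kinds of frozen-in state persist for ever in an explicit open region with $\alpha>0$. We then locate the boundary of stability. With $L=\ln(1/\alpha)$, it lies at $(|J_0|-m_0)^2/\alpha=x_\pm^2+o(1)$ as $\alpha\to0$, where
\begin{align}
x_+^2&=L+2\ln L+\ln\frac{\rme^2(1-m_0)^2}{2\pi} &&(J_0>0),\label{xplus}\\
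x_-^2&=L+\ln\frac{(1+m_0)^2}{8\pi} &&(J_0<0).\label{xminus}
\end{align}
Finally, we prove the instability to synaptic noise for $\alpha>0$ and estimate the lifetime.

We use estimates that hold simultaneously for all paths of the network. The combination of an energy barrier with a count of subsets goes back to Newman \cite{Ne88} and to Koml\'os and Paturi \cite{KP88}. To reach the sharp constants we add a maximal inequality for the local fields, based on the dyadic decomposition of Rademacher and Menshov, and an argument from hypercontractivity. The lowering of an activation barrier by quenched disorder, which appears in our last result, is known for fiber bundles \cite{PCS02}.

The paper is organized as follows. Section 2 defines the model and the variables that measure the departure from a frozen-in state. Section 3 develops the pathwise procedure. The results are stated and proved in Section 4, and Section 5 contains a summary and the questions left open.

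\section{The model and the frozen-in states}

The network has $N$ units $\sigma_i(t)=\pm1$, local fields $h_i(t)=\sum_jJ_{ij}\sigma_j(t)$ and couplings
\begin{equation}
J_{ij}=\frac1N\sum_{\mu=1}^p\xi_i^\mu\xi_j^\mu\quad(i\ne j),\qquad J_{ii}=J_0 .
\end{equation}
The $\xi_i^\mu=\pm1$ are independent and unbiased, and $p/N\to\alpha>0$. At each step the units independently take the values $\pm1$ with probabilities $\frac12[1\pm\tanh(h_i(t)/T)]$. At $T=0$ this means $\sigma_i(t+1)=\operatorname{sgn}h_i(t)$, with ties broken arbitrarily. The pair $(\sigma(0),\xi^1)$ is independent of the other patterns, and the overlap $m(t)=N^{-1}\sum_i\xi_i^1\sigma_i(t)$ starts from $m(0)\to m_0\in(0,1)$. We assume $|J_0|>m_0$ and put
\begin{equation}
\kappa=\operatorname{sgn}J_0,\qquad \Delta=|J_0|-m_0,\qquad q=\tfrac12(1-\kappa m_0).
\end{equation}

Throughout, $N\to\infty$ is taken first, and w.h.p.\ means with probability tending to one in that limit. Terms that vanish in that limit at fixed parameters are not displayed. Thus we write $p=\alpha N$ and $m(0)=m_0$, and we ignore rounding; every conclusion is reached with a margin independent of $N$. For a set $A$ of sites, $|A|$ denotes its \emph{density}, that is, its cardinality divided by $N$.

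In the variables $u_i(t)=\kappa^t\sigma_i(t)\sigma_i(0)$, both frozen-in states become the constant configuration $u=\one$. We call a change of $u_i$ a \emph{slip}. It is a spin flip for $J_0>0$ and a failure to flip for $J_0<0$. Let $Nn(t)$ be the total number of slips up to time $t$, and let
\[
D(t)=\{i:u_i(t)=-1\},\qquad d(t)=|D(t)|\le n(t).
\]
Then $|\kappa^tm(t)-m_0|\le2d(t)$. We write $\tau_\rho$ for the first time at which $d(t)\ge\rho$.

Split $\eta_i=\sigma_i(0)(\xi_i^1,\dots,\xi_i^p)$ as $(s_i,\zeta_i)$, where $s_i$ is the first component. Given the $s_i$, the $\zeta_i$ are independent and uniform on $\{\pm1\}^{p-1}$. Define
\[
\bm(u)=\frac1N\sum_iu_i\eta_i=(M,W),\qquad g_i(u)=\frac1N\sum_{j\ne i}\eta_i\cdot\eta_j\,u_j ,
\]
with $\bm(\one)=\bm_0=(m_0,W_0)$ and $V=W-W_0$. The \emph{stability} of site $i$ is
\begin{equation}
\lambda_i=\kappa\sigma_ih_i=|J_0|+\kappa u_ig_i=\hJ+\kappa u_i\,\eta_i\cdot\bm,\qquad \hJ=|J_0|-\kappa\alpha, \label{lam}
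\end{equation}
and the site slips with probability $1/(1+\rme^{2\lambda_i/T})$. At $T=0$ it slips if $\lambda_i<0$ and does not slip if $\lambda_i>0$.

The sites with $s_i=-\kappa$ have density $q$ and will be called \emph{weak}. Put $y_i=-\kappa(\sa N)^{-1}\sum_{j\ne i}\zeta_i\cdot\zeta_j$ and $\be=-\kappa W_0/\sa$, so that $\zeta_i\cdot\be=y_i-\kappa\sa$. The initial stability is $\Delta-\sa y_i$ at a weak site and $\Delta+2m_0-\sa y_i$ at the other sites. In any configuration, a weak site outside $D$ has
\begin{equation}
\lambda_i=\hJ-M+\kappa\,\zeta_i\cdot W=\Delta-\sa\,y_i-(M-m_0)+\kappa\,\zeta_i\cdot V. \label{weak}
\end{equation}

Let $\varphi$ be the standard Gaussian density and $H(x)=\int_x^\infty\varphi$. To a \emph{level} $b\in[0,\Delta)$ we associate
\begin{equation}
x=\frac{\Delta-b}{\sa},\qquad d_1=qH(x),\qquad a=\frac{2q\varphi(x)}{\sa},\qquad \nu=ax^2 . \label{par}
\end{equation}
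At $T=0$ we always take $b=0$. As $x\to\infty$,
\begin{equation}
2d_1x\sim a\sa,\qquad H(x-z/x)=H(x)\,\rme^{z+o(1+|z|)}\quad\text{for } z=o(x^2). \label{mills}
\end{equation}
The value $x=x_+$ corresponds to $\nu=\rme^{-1}+o(1)$ when $\kappa=1$, and $x=x_-$ corresponds to $a=2$ when $\kappa=-1$.

\section{Pathwise procedure}

The symbols $o$, $O$ and $\sim$ refer to the limit $\alpha\to0$ at fixed $m_0$, along an arbitrary sequence of values of the other parameters and of configurations. We pass to subsequences when convenient. A statement proved along every sequence holds uniformly for small $\alpha$. The letters $c$ and $C$ denote positive constants independent of $\alpha$, $J_0$, $T$ and $N$.

The first four lemmas concern the patterns and the initial state only. They therefore apply at all times in a network of fixed large size.

\begin{lemma}\label{gauss}
As $N\to\infty$, in probability, $\|\be\|\to1$, and the empirical law of the $y_i$ in each of the two classes of sites tends to the standard Gaussian law, with convergence of first absolute moments.
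\end{lemma}

\begin{proof}
The first assertion is the law of large numbers. Given $\sum_{k\ne i,j}\zeta_k$, the variables $y_i$ and $y_j$ are, up to terms that vanish in probability, independent sums that satisfy Lindeberg's condition. So they are asymptotically independent standard Gaussians. Chebyshev's inequality and $\mathbb Ey_i^2\to1$ give the rest.
\end{proof}

\begin{lemma}\label{norm}
For any $\alpha>0$, w.h.p.\ every set $A$ and every choice of signs satisfy
\[
\Big\|\frac1N\sum_{i\in A}\pm\zeta_i\Big\|\le\psi(|A|),\qquad \psi(\rho)=\rho\sqrt{2\ln(6/\rho)}+\tfrac32\sqrt{\alpha\rho}.
\]
\end{lemma}

\begin{proof}
A signed sum of $k$ of the $\zeta_i$ is sub-Gaussian with variance parameter $k$. By the tail bound for such vectors \cite{HKZ12}, its norm exceeds $\sqrt k(\sqrt p+\sqrt{2z})$ with probability at most $\rme^{-z}$. There are at most $(6N/k)^k$ such sums. Take $z=k\ln(6N/k)+2\ln N$ and sum over $k$.
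\end{proof}

On $(0,1]$ the functions $\psi$ and $\chi(\rho)=\rho+\psi(\rho)^2/\rho$ increase, and $\psi(\rho)/\rho$ decreases. Hence, for every vector $w$,
\begin{equation}
\big|\{i:|\zeta_i\cdot w|>\|w\|\psi(\rho)/\rho\}\big|<\rho . \label{few}
\end{equation}
If $\rho=\alpha^{1/2+o(1)}$, then $\psi(\rho)\sim\rho\sqrt L$. In particular, for every $w$,
\begin{equation}
|\zeta_i\cdot w|\le(1+o(1))\sqrt L\,\|w\|\quad\text{outside a set of density }\sa L^{-4}. \label{most}
\end{equation}

Let $G_w(z)$ be the probability that $\zeta\cdot w>z$ for a uniform $\zeta\in\{\pm1\}^{p-1}$.

\begin{lemma}\label{half}
For small $\alpha$, w.h.p.\ the following hold for all $w$ and $z$.

(a) The sites with $\zeta_i\cdot w>z$ have density at most $2G_w(z)+C\alpha L$. The weak ones among them have density at least $\frac q2G_w(z)-C\alpha L$.

(b) The weak sites with $\zeta_i\cdot w\ge\|w\|/2$ have density at least $q/25$.

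(c) $G_w(z)^{1-\theta}\le4\,G_w\big((1-\theta)z-2\sqrt\theta\,\|w\|\big)$ for $0<\theta<1$.
\end{lemma}

\begin{proof}
The relative Vapnik--Chervonenkis inequalities \cite[Theorem 5.1]{BBL05} apply to half-spaces, a class of dimension at most $p$. For a sample of size $k\ge p$ they state that, with probability at least $1-1/N$, the true and empirical probabilities of every half-space satisfy $P-\hat P\le\sqrt{\Lambda P}$ and $\hat P-P\le\sqrt{\Lambda\hat P}$, where $\Lambda=4[p\ln(2\rme k/p)+\ln(8N)]/k$. Taking all sites, and then the weak sites, as the sample gives (a).

For $w\neq0$, the Paley--Zygmund inequality and $\mathbb E(\zeta\cdot w)^4\le3\|w\|^4$ give $G_w(\|w\|/2)\ge3/32$. So (b) follows from (a).

For (c), obtain $\zeta'$ from $\zeta$ by resampling each component with probability $\theta$. Given $\zeta$, the variable $\zeta'\cdot w$ has mean $(1-\theta)\zeta\cdot w$ and variance at most $2\theta\|w\|^2$. If $\zeta\cdot w>z$, it therefore exceeds $z'=(1-\theta)z-2\sqrt\theta\|w\|$ with probability at least $\frac12$. Two-function hypercontractivity \cite[Chapter 10]{OD14} states that $\mathbb P(\zeta\in A,\zeta'\in B)\le[\mathbb P(A)\mathbb P(B)]^{1/(2-\theta)}$. Hence $\frac12G_w(z)\le[G_w(z)G_w(z')]^{1/(2-\theta)}$, which implies (c).
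\end{proof}

Bounds at a fixed time are not enough, because different sites slip at different times. The next lemma controls the fields along a whole path. Put
\[
\omega(\gamma)=\gamma\ell+\sqrt{\alpha\gamma\ell},\qquad\ell=\ln(\rme/\gamma).
\]

\begin{lemma}\label{path}
There is an absolute constant $C_0$ such that w.h.p.\ the following holds for all $\gamma\in(0,1]$ and $K\ge C_0$. Along any sequence of at most $\gamma N$ single-site changes, starting from any configuration, the sites at which $g_i$ ever deviates from its starting value by more than $K\omega(\gamma)$ have density at most $C_0\gamma/K$.
\end{lemma}

\begin{proof}
We may take $\gamma=k/N$ with $k\geq1$, and a path $u^0,\dots,u^k$. It suffices to show that every set $B$ of at most $k$ sites satisfies
\begin{equation}
\sum_{i\in B}\max_{j\le k}|g_i(u^j)-g_i(u^0)|\le Ck\,\omega(\gamma). \label{max}
\end{equation}
Indeed, suppose that $k'$ sites deviate by more than $K\omega$. Dividing them into groups of at most $k$ gives $k'K\le C(k'+k)$, and the lemma follows with $C_0=2C$.

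The condensed pattern contributes at most $2\gamma$ to each term of (\ref{max}). For the other patterns, choose $l_*$ with $k<2^{l_*}\le2k$ and continue the path as a constant. Each time interval $[0,j]$ is a union of dyadic intervals, at most one of each length $2^{l_*-l}$, $1\le l\le l_*$. Half the increment of $u$ over such an interval $I$ is a vector $v^I\in\{0,\pm1\}^N$ with at most $2^{1-l}k$ non-zero entries. The contribution of generation $l$ to (\ref{max}) is therefore at most
\[
\frac2N\sum_{\mu\ge2}\sum_{i\ne j}F_{ij}\,\eta_i^\mu\eta_j^\mu ,
\]
for a matrix $F$ whose $i$th row is zero or is some $\pm v^{I(i)}$, and is zero for $i\notin B$. Its Frobenius norm satisfies $\|F\|^2\le2^{1-l}k^2$.

The vectors $v^I$ of one generation have at most $k$ non-zero entries in total. So $F$ is specified by two subsets of $\{1,\dots,N\}\times\{1,\dots,2^l\}\times\{\pm1\}$ with at most $k$ elements each, one for the $v^I$ and one for the choice of rows. The number of possible matrices is thus at most $(\rme\,2^{l+1}N/k)^{2k}\le\rme^{2k(l+2)\ell}$.

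For a fixed $F$, the Hanson--Wright inequality \cite{RV13} bounds the sum over $\mu,i,j$ by $C(\sqrt{pz}+z)\|F\|$, except with probability $2\rme^{-z}$. Take $z=3k(l+2)\ell$. Since $k\ell\ge\ln(\rme N)$, the total exceptional probability over all $k$, $l$ and $F$ tends to zero. Generation $l$ then contributes at most $C(l+2)2^{-l/2}k\,\omega(\gamma)$, and summing over $l$ gives (\ref{max}).
\end{proof}

We turn to the dynamics. Let $E(u)=\frac\kappa2\|\bm(u)\|^2$, which is the Hopfield energy per site up to a sign and a constant. If the sites of a set $A$ change, taking $u$ to $u'$ and $\bm$ to $\bm+\delta$, then (\ref{lam}) and Lemma \ref{norm} give
\begin{equation}
E(u')-E(u)=\frac2N\sum_{i\in A}[\hJ-\lambda_i(u)]+\frac\kappa2\|\delta\|^2,\qquad\|\delta\|^2\le4|A|\chi(|A|). \label{step}
\end{equation}
For any $b\ge0$, let $NX_b(t)$ be the sum of $1+\lambda_i-b$ over all slips up to time $t$ that occurred at a stability $\lambda_i>b$. At $T=0$ we have $X_b=0$. If no single step involves a density of slips larger than $\bar n$, summing (\ref{step}) gives
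\begin{equation}
E(u(t))-E(\one)\ge2(\hJ-b)\,n(t)-2X_b(t)-(1-\kappa)\,n(t)\chi(\bar n). \label{energy}
\end{equation}
This remains true if only some of the slips of the last step are carried out. We may therefore stop a trajectory exactly when $n$ reaches a prescribed value. For small $\alpha$, Lemma \ref{norm} bounds the left-hand side of (\ref{energy}) by $3$.

\begin{lemma}\label{thermal}
Fix $0<T\le1$, $b\ge0$ and $t$. Then $X_b(t)\le2t\rme^{-2b/T}$ w.h.p. Moreover, $n(t)$ differs from the sum over steps of the site-averaged slip probability by a term that vanishes in probability as $N\to\infty$.
\end{lemma}

\begin{proof}
For $\lambda>b$ we have $(1+\lambda-b)^2\rme^{-2\lambda/T}\le\rme^{-2b/T}$. So each increment of $X_b$ has conditional mean at most $\rme^{-2b/T}$ and conditional variance at most $1/N$. The same variance bound holds for $n$. Apply Chebyshev's inequality to the martingale parts.
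\end{proof}

The last lemma of this section says that sites rarely slip twice.

\begin{lemma}\label{once}
If $x\to\infty$, $n=O(d_1)$ and $X_b=o(d_1)$, then $n-d=o(d_1)$.
\end{lemma}

\begin{proof}
Apply (\ref{step}) to the direct passage from $\one$ to $u(t)$. This gives
\[
E(u(t))-E(\one)\le2(\hJ-b)d+\frac2N\sum_i[b-\lambda_i(\one)]_++2n\chi(n).
\]
The middle term is $O(\sa\,d_1)$ by Lemma \ref{gauss}, and $\chi(n)\to0$. Compare with (\ref{energy}) and use $\hJ-b\ge m_0/2$.
\end{proof}

\section{Results}

We begin with stochastic noise alone, and with a criterion that is valid for every $\alpha$.

\begin{theorem}\label{T1}
Let $T=0$ and $\alpha>0$. Suppose that some $\rho\in(0,1]$ satisfies
\begin{equation}
\Delta>\alpha+\chi(\rho)+\sa\,\psi(\rho)/\rho . \label{crit}
\end{equation}
Then w.h.p.\ fewer than $\rho N$ slips ever occur. Consequently $|\kappa^tm(t)-m_0|\le2\rho$ for all $t$, and eventually $\sigma(t+1)=\kappa\sigma(t)$ exactly.
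\end{theorem}

\begin{proof}
Otherwise stop the trajectory at $n=\rho$, and let $\delta=\bm-\bm_0$. We have $E(u)-E(\one)=\kappa\bm_0\cdot\delta+\frac\kappa2\|\delta\|^2$. By Lemma \ref{norm} this is at most $2m_0\rho+2\sa\psi(\rho)+(1+\kappa)\rho\chi(\rho)$. By (\ref{energy}) it is at least $2\hJ\rho-(1-\kappa)\rho\chi(\rho)$. The two bounds contradict (\ref{crit}).
\end{proof}

With $\rho=\alpha$, the right-hand side of (\ref{crit}) tends to zero with $\alpha$. Every frozen-in state is therefore stable to sufficiently weak stochastic noise. In particular, cycles with full spin flip and a non-zero oscillating overlap occupy an open region of the $(J_0,\alpha)$ plane at $T=0$.

The criterion is effective at moderate values of the parameters. For $\rho=\alpha=0.003$ its right-hand side is less than $0.39$. The network with $m_0=0.4$, $J_0=\pm0.8$ and $\alpha=0.003$ thus keeps $|m(t)|$ within $0.006$ of $0.4$ for ever at $T=0$.

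We now locate the boundary of stability. For $0\le\nu<1/\rme$, let $U(\nu)\in[1,\rme)$ be the smallest root of $U=\rme^{\nu U}$. Put $d_0=m_0(1-m_0)/200$, so that $d_0\le q/100$.

\begin{theorem}\label{T2}
Let $T=0$ and $\varepsilon>0$, and let $x_\kappa$ be given by (\ref{xplus}) or (\ref{xminus}). For $\alpha<\alpha_0(m_0,\varepsilon)$ the following hold w.h.p.

(a) If $\Delta^2/\alpha\ge x_\kappa^2+\varepsilon$, only finitely many slips occur. Both $n(\infty)$ and $d(\infty)$ lie between $(1-\varepsilon)d_*$ and $(1+\varepsilon)d_*$, where
\[
d_*=\begin{cases}U(\nu)\,qH(\Delta/\sa),&J_0>0,\\[2pt] qH(\Delta/\sa),&J_0<0.\end{cases}
\]

(b) If $\Delta^2/\alpha\le x_\kappa^2-\varepsilon$, then $\tau_{d_0}\le\alpha^{-2}$ for $J_0>0$, and $\tau_{d_0}\le3$ for $J_0<0$.
\end{theorem}

In case (a), $d_*$ is at most of order $\sqrt{\alpha/L}$, whereas $d_0$ does not depend on $\alpha$.

The following picture motivates the proof. The sites that slip first have $y_i\approx x$, and by (\ref{weak}) their slips change the amplitude of the crosstalk from $\sa$ to $\sa+2\kappa dx$. For $J_0>0$ the feedback is positive and leads to $d/d_1=\rme^{\nu d/d_1}$, which has no solution for $\nu>1/\rme$. For $J_0<0$ the first step turns the amplitude into $(1-a)\sa$, which overshoots when $a>2$.

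We need two lemmas. They are stated for a general level $b$, so that they also serve at $T>0$.

\begin{lemma}\label{confine}
For either sign of $J_0$, let $x\to\infty$ and $\nu\to\bar\nu<1/\rme$, and let $U>0$ be a constant with $\rme^{\bar\nu U}<U$. Then no trajectory reaches $n=Ud_1$ with $X_b=o(d_1)$.
\end{lemma}

\begin{proof}
Suppose that one does. Stop it at $n=\gamma=Ud_1$ and carry out its slips one at a time, in any order within each step. We claim that, outside a set of density $o(d_1)$,
\begin{equation}
|g_i(u)-g_i(\one)|\le(\bar\nu U+o(1))\sa/x\quad\text{along the whole path.} \label{shift}
\end{equation}

If $\bar\nu=0$, then $\ln(\rme/\gamma)\sim x^2/2$ and (\ref{mills}) give $\omega(\gamma)=o(\sa/x)$. The claim follows from Lemma \ref{path} with $K\to\infty$ slowly.

If $\bar\nu>0$, then $x^2\sim L$ and $\gamma$ is of order $\sa L^{-3/2}$. Cut the path into $\lfloor L\rfloor$ equal pieces. At each cut, $\|V\|\le2\psi(\gamma)\sim2\gamma\sqrt L$. By (\ref{most}), outside a set of density $O(\sa L^{-3})=o(\gamma)$ we have at all the cuts
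\[
|g_i(u)-g_i(\one)|\le2\gamma+2\alpha+|\zeta_i\cdot V|\le(2+o(1))\gamma L .
\]
Now apply Lemma \ref{path} to each piece with $K=\sqrt L$. Outside a further set of total density $O(\gamma/\sqrt L)$, the fields move by only $O(\gamma\sqrt L)$ within each piece. Since $2\gamma L\sim\bar\nu U\sa/x$, this proves (\ref{shift}).

The sites whose first slip occurred at a stability above $b$ have density at most $X_b$. Any other site of $D$ that satisfies (\ref{shift}) has $\lambda_i(\one)\le b+(\bar\nu U+o(1))\sa/x$. By Lemma \ref{gauss} and (\ref{mills}), it follows that $d\le(\rme^{\bar\nu U}+o(1))d_1$. But $d\sim Ud_1$ by Lemma \ref{once}, a contradiction.
\end{proof}

The second lemma bounds from below the number of unstable sites in any configuration that the energy balance allows. Put $\gamma_0=\frac12\sa L^{-3/2}$. When $x^2\sim L$ we have $d_1\sim\nu\gamma_0$.

\begin{lemma}\label{norest}
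Let $J_0>0$ and $x^2\sim L$. Let $u$ be a configuration with $d\le d_0$ and
\begin{equation}
E(u)-E(\one)\ge2(\hJ-b-\epsilon_0)d-2\alpha^2,\qquad0\le\epsilon_0=o(\sqrt{\alpha/L}). \label{hyp}
\end{equation}
Let $R$ be the density of sites outside $D$ with $\lambda_i<b$, and let $r=d/\gamma_0$.

(a) If $d\le\sa/L$, then $R\ge\gamma_0[\nu\rme^{r-o(1+r)}-r-o(1)]$.

(b) If $d\ge\sa/L$, then $R\ge d$.

In particular, $R\ge\alpha$ if $x^2\le x_+^2-\varepsilon$ for a fixed $\varepsilon>0$.
\end{lemma}

\begin{proof}
Let $d_+$ be the density of sites of $D$ that are not weak, so that $M-m_0=2d-4d_+$. Let $\delta=\bm-\bm_0$. Whenever $d\ge c\gamma_0$, (\ref{hyp}) gives
\begin{equation}
W_0\cdot V+\tfrac12\|\delta\|^2\ge(2-o(1))\sqrt{\alpha L}\,d+4m_0d_+ . \label{gain}
\end{equation}

(a) We first show that
\begin{equation}
V=-2d\sqrt L\,\be+o\big((d+\gamma_0)\sqrt L\big). \label{align}
\end{equation}
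If $d=o(\gamma_0)$, this follows from Lemma \ref{norm}. If $d\ge c\gamma_0$, that lemma gives $\|V\|\le(2+o(1))d\sqrt L$ and $\|\delta\|^2=o(\sqrt{\alpha L}\,d)$. Then (\ref{gain}) gives $-\be\cdot V\ge(2-o(1))d\sqrt L$. The projection of $V$ on $-\be$ exhausts its norm, and (\ref{align}) follows.

Insert (\ref{align}) in (\ref{weak}) and apply (\ref{most}) to the error term. Apart from a density $o(\gamma_0)$, the weak sites outside $D$ satisfy
\[
\lambda_i-b=\sa\,\big[x-y_i-ry_i/L+o((1+r)/x)\big].
\]
Since $r\le2\sqrt L$, this is negative for $y_i\ge x-[r-o(1+r)]/x$. By (\ref{mills}), the weak sites in this range have density $\nu\gamma_0\rme^{r-o(1+r)}$. Subtracting $d=r\gamma_0$ gives (a).

(b) Put $\Theta=\hJ-b-M=\sa x-\alpha-2d+4d_+$ and $S_i=-\zeta_i\cdot W$. A weak site outside $D$ has $\lambda_i<b$ exactly when $S_i>\Theta$. If $\Theta<\|W\|/2$, Lemma \ref{half}(b) gives $R\ge q/25-d\ge d$. So assume $\Theta\ge\|W\|/2$.

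This forces $d\le2\sqrt{\alpha L}$. Otherwise $\Theta\ge0$ would imply $d_+>d/4$, and we would have $\Theta\le3d$. The left-hand side of (\ref{gain}) equals $\frac12[\|W\|^2-\alpha+(M-m_0)^2]$. So $\|W\|^2\ge2m_0d-4d^2>36d^2\ge4\Theta^2$, contrary to the assumption. Consequently $\Theta\le6\sqrt{\alpha L}$ and $\|W\|\le12\sqrt{\alpha L}$.

Next we have the identity
\[
-\frac2N\sum_{i\in D}\eta_i\cdot\bm=\bm\cdot\delta=E(u)-E(\one)+\tfrac12\|\delta\|^2 .
\]
Since $-\eta_i\cdot\bm\le M+S_i$, (\ref{hyp}) shows that the mean of $S_i$ over $D$ is at least $\Theta+\Gamma$, where
\[
\Gamma=\frac{\|\delta\|^2}{4d}-\epsilon_0-\frac{\alpha^2}d .
\]
We bound $\Gamma$ using (\ref{gain}) and $W_0\cdot V\le\sa\|\delta\|$. If $\|\delta\|\ge\sa$, then $\frac32\|\delta\|^2\ge(2-o(1))\sqrt{\alpha L}\,d$, so $\Gamma\ge\sqrt{\alpha L}/4$. If $\|\delta\|<\sa$, then $\|\delta\|\ge d\sqrt L$, so $\Gamma\ge\sa/5$, while $\|W\|\le2\sa$. In both cases
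\begin{equation}
\Gamma>0,\qquad\|W\|=O(\Gamma),\qquad\Theta=O(\Gamma\sqrt L). \label{margin}
\end{equation}

Suppose now that $R<d$. The weak sites with $S_i>\Theta$ then have density below $2d$, and Lemma \ref{half}(a) gives $G_{-W}(\Theta)\le5d/q$. Take $z=\Theta+\Gamma/2$ and $\theta=L^{-3/4}$. By (\ref{margin}), $(1-\theta)z-2\sqrt\theta\|W\|\ge\Theta$. Lemma \ref{half}(c) therefore gives
\[
G_{-W}(z)\le(20d/q)^{1+\theta}\le Cd\,\rme^{-L^{1/4}/3}=o(d/L).
\]
By Lemma \ref{half}(a), the sites with $S_i>z$ have density at most $d/L$. By Lemma \ref{norm}, the mean of $S_i$ over $D$ is then at most
\[
z+\|W\|\psi(d/L)/d=z+O(\|W\|/\sqrt L)=\Theta+\Gamma/2+o(\Gamma).
\]
This contradicts the lower bound $\Theta+\Gamma$ and proves (b).

For the last assertion, $x^2\le x_+^2-\varepsilon$ implies $1+\ln\nu\ge\varepsilon/3$. For bounded $r$ use $\nu\rme^r-r\ge1+\ln\nu$ in (a); for $r\to\infty$ the exponential dominates. Thus $R\ge c\gamma_0\ge\alpha$ in case (a), and $R\ge d\ge\alpha$ in case (b).
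\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We first describe the state after one step when $J_0<0$, $x^2\sim L$ and $d_1=\alpha^{1/2+o(1)}$. Here $d(1)\sim d_1$, all but a density $o(d_1)$ of the sites of $D(1)$ are weak, and all of them have $y_i\ge x$. So $-\be\cdot V(1)\ge(2-o(1))d_1x$, while $\|V(1)\|\le2\psi(d(1))\sim2d_1x$. By (\ref{mills}), $V(1)=-a\sa(\be+v)$ with $\|v\|=o(1)$. By (\ref{weak}), the weak sites outside $D(1)$ have
\begin{equation}
\lambda_i(1)=\sa\,\big[x-(1-a)y_i+a\,\zeta_i\cdot v+o(a)\big]. \label{first}
\end{equation}

\emph{Part (a), when $J_0>0$, or when $J_0<0$ and $\nu\to0$.} We may assume $\nu\to\bar\nu\le\rme^{-1-\varepsilon/2}$. Lemma \ref{confine}, with $U$ slightly above $U(\bar\nu)$, gives $n(\infty)\le(U(\bar\nu)+o(1))d_1$.

If $\bar\nu=0$, the matching lower bound on $d(\infty)$ follows from $n(\infty)\ge n(1)\sim d_1$ and Lemma \ref{once}. If $\bar\nu>0$, the final configuration satisfies (\ref{hyp}) by (\ref{energy}), and it has $R=0$. Since $r\sim\nu d/d_1$, Lemma \ref{norest}(a) shows that every limit point $U'$ of $d(\infty)/d_1$ obeys $\rme^{\bar\nu U'}\le U'$. Hence $U'\ge U(\bar\nu)$.

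\emph{Part (a), when $J_0<0$ and $\nu\ge c$.} Now $a\le2\rme^{-\varepsilon/2}$, $x^2\sim L$ and $d_1\ge c\gamma_0$, so (\ref{first}) applies. By (\ref{most}), outside a set of density $o(d_1)$ we have $|\zeta_i\cdot v|=o(x)$, $|y_i|\le(1+o(1))x$ and $|\zeta_i\cdot W(1)|=o(1)$. Weak sites outside $D(1)$ also have $y_i\le x$. For them (\ref{first}) gives
\[
\lambda_i(1)\ge\sa\,x\,[\min(a,2-a)-o(a)]\ge c\,d_1L .
\]
The weak sites in $D(1)$, and the non-weak sites outside it, have $\lambda_i(1)=\hJ+M(1)+o(1)\ge m_0$. Thus all but a density $o(d_1)$ of the sites have stability at least $c\,d_1L$ at time $1$.

Suppose that another $\epsilon d_1N$ slips occur, with $\epsilon$ small and fixed, and stop the trajectory there. We have $\omega(\epsilon d_1)\sim\epsilon d_1L/2$. By Lemma \ref{path} with $K=c/\epsilon$, these slips take place on a set of density at most $(C\epsilon^2+o(1))d_1$. Then $n-d\ge(\epsilon-C\epsilon^2-o(1))d_1$, which contradicts Lemma \ref{once}. Hence $n(\infty)\sim d_1$, and $d(\infty)\sim d_1$ by the same lemma.

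\emph{Part (b).} Lemma \ref{half}(b) and (\ref{weak}) give an escape criterion for either sign of $J_0$:
\begin{equation}
\|W(t)\|>2[\Delta+2d(t)+\alpha]\quad\Longrightarrow\quad\max\{d(t),d(t+1)\}\ge q/50 . \label{escape}
\end{equation}
Indeed, a density $q/25-d(t)$ of sites outside $D(t)$ then has negative stability.

If $x\le2.3$, then $d(1)\ge qH(2.3)>q/100$. Suppose that $x>2.3$ and $d_1\ge\sa L$. Then $\Delta=o(d(1))$ and $\|W(1)\|\ge2(x-\sa)d(1)-\sa\ge4.5\,d(1)$, so (\ref{escape}) applies at $t=1$. We may therefore assume $d_1<\sa L$, which implies $x^2\sim L$ and $d_1=\alpha^{1/2+o(1)}$.

Let $J_0>0$. As long as $d(t)<d_0$, (\ref{energy}) implies (\ref{hyp}), and Lemma \ref{norest} shows that at least $\alpha N$ sites slip in the next step. But (\ref{energy}) also gives $n(t)\le C$. Hence $\tau_{d_0}\le\alpha^{-2}$.

Let $J_0<0$, so that $a\ge2\rme^{\varepsilon/2}\ge2+\varepsilon$. Suppose first that $a\ge x/2.1$. By (\ref{few}), $|\zeta_i\cdot v|\le0.1$ outside a set of density $o(1)$. By (\ref{first}), the remaining weak sites with $y_i\le-2.3$ slip in the second step. So $d(2)\ge qH(2.3)-o(1)>q/100$.

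Suppose finally that $a<x/2.1$. By (\ref{first}) and (\ref{most}), all but a density $\sa L^{-4}$ of the weak sites with $y_i\le-x/(1+\varepsilon/2)$ slip in the second step. The set $A$ of sites that slip in this step thus has $|A|\ge\alpha^{1/2-c}$. Since $0<M(1)\le m_0$, (\ref{lam}) gives $u_i(1)\,\zeta_i\cdot W(1)\ge\Delta$ for every $i\in A$. Also $\|W(1)\|\le(1+o(1))a\sa\le(1+o(1))\Delta/2.1$. Projecting on $W(1)$, we get
\[
\|W(2)-W(1)\|\ge2|A|\Delta/\|W(1)\|\ge(4.2-o(1))|A| .
\]
The quantities $\|W(1)\|$, $\Delta$ and $d(1)$ are all $o(|A|)$, and $d(2)\le|A|+d(1)$. So (\ref{escape}) applies at $t=2$.
\end{proof}

The two zero-temperature runs displayed in \cite{MT08} have $m_0=0.4$. For the first, $J_0=0.6$ and $\alpha=0.005$, and (\ref{par}) gives $\nu\approx0.50>1/\rme$. For the second, $J_0=-0.5$ and $\alpha=0.04$, and it gives $a\approx2.5>2$. Theorem \ref{T2} is asymptotic and does not certify these particular points, but both lie on the unstable side of its criteria, in agreement with what was observed. The extrapolation to all $\alpha>0$ fails because a fixed small $\Delta$ requires $\alpha$ to exceed roughly $\Delta^2/\ln(1/\Delta^2)$.

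We consider, finally, both kinds of noise together.

\begin{theorem}\label{T3}
(a) There are positive constants $\rho_0$, $T_0$ and $C$, depending only on $m_0$, with the following property. For either sign of $J_0$, $0<\rho\le\rho_0$, $0<T\le T_0$ and $\alpha<\alpha_0(m_0,\rho)$, w.h.p.
\[
\alpha\,\rme^{2(\Delta-2\sqrt{\alpha L})/T}\le\tau_\rho\le C\,\rme^{2(\Delta+3\rho)/T}.
\]

(b) Let $J_0>0$, $\Delta\ge\sa\,x_+$ and $0<T\le\sa/L^2$. For $\varepsilon>0$ and $\alpha<\alpha_0(m_0,\varepsilon)$, w.h.p.
\[
\Big|\frac T2\ln\tau_{d_0}-\big(\Delta-\sa\,x_+\big)\Big|\le\varepsilon\sqrt{\alpha/L}.
\]
\end{theorem}

\begin{proof}
\emph{Lower bounds.} Choose $b$ so that $x^2=L+3\ln L$ in (a), and $x^2=x_+^2+\varepsilon$ in (b). Then $\nu\to0$ or $\nu\to\rme^{-1-\varepsilon/2}$, respectively, and $d_1=\alpha^{1/2+o(1)}$. We claim that the escape time exceeds $\alpha\rme^{2b/T}$. This is trivial if $b<0$. Otherwise Lemma \ref{thermal} gives $X_b\le2\alpha=o(d_1)$ up to that time, and Lemma \ref{confine} gives $n=O(d_1)=o(1)$, which proves the claim.

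In (a) we have $b\ge\Delta-2\sqrt{\alpha L}$. In (b) we use $TL=o(\sqrt{\alpha/L})$ and
\begin{equation}
\sqrt{\alpha(x_+^2\pm\varepsilon)}=\sa\,x_+\pm(\tfrac12+o(1))\,\varepsilon\sqrt{\alpha/L}. \label{window}
\end{equation}

\emph{Upper bound in (a).} Choose $\rho_0\le\min(q/50,m_0/12)$ so that $\chi(2\rho_0)\le m_0/8$ for small $\alpha$. Put $b=\Delta+3\rho$ and $t_1=\lceil C_1\rme^{2b/T}\rceil$, with $C_1=2000/(qm_0)$. Suppose that $\tau_\rho>t_1$. At each step, by Lemma \ref{half}(b) and (\ref{weak}), a density at least $q/50$ of the sites has $\lambda_i\le b$. Each of them slips with probability at least $\frac12\rme^{-2b/T}$. Lemma \ref{thermal} then gives $n(t_1)\ge19/m_0$.

Now use (\ref{energy}) at the level $b'=|J_0|-m_0/2$, with $\bar n=2\rho$. Since $b'-b\ge m_0/4$, Lemma \ref{thermal} gives $X_{b'}(t_1)\le4C_1\rme^{-m_0/(2T)}\le1$ for $T\le T_0$. Also $\hJ-b'-\chi(2\rho)\ge m_0/4$. Hence $n(t_1)\le10/m_0$, a contradiction.

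\emph{Upper bound in (b).} Choose $b>0$ so that $x^2=x_+^2-\varepsilon$. Put $t_1=\lceil\alpha^{-2}\rme^{2b/T}\rceil$ and $b'=b+3TL$. Lemma \ref{thermal} gives $X_{b'}(t_1)\le\alpha^2$. Up to time $t_1$, (\ref{energy}) at the level $b'$ therefore implies both $n\le C$ and (\ref{hyp}) with $\epsilon_0=3TL$. If $\tau_{d_0}>t_1$, Lemma \ref{norest} provides at every step at least $\alpha N$ sites with slip probability at least $\frac12\rme^{-2b/T}$. Then $n(t_1)\ge1/(3\alpha)$ by Lemma \ref{thermal}, a contradiction. So $\tau_{d_0}\le t_1$, and (\ref{window}) completes the proof.
\end{proof}

\section{Summary and conclusions}

We have shown that the two kinds of noise act differently on the frozen-in states of Little's model. Synaptic noise is renewed at every step, and at low temperature it removes the network from these states in an Arrhenius time. This proves, for small positive storage ratios, the instability found numerically in \cite{MT08}. Stochastic noise is quenched. On the stable side of the thresholds (\ref{xplus}) and (\ref{xminus}) it rearranges the least stable units and has no further effect, however long one waits. The suggested instability to arbitrarily weak stochastic noise, and the consequent absence of period-two cycles at $T=0$, are therefore disproved.

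The thresholds are set by feedback through the non-condensed overlaps. A density $d$ of slips changes the signal by at most $2d$, but it changes the crosstalk on the marginal units by about $2dL$. In the generating functional approach this feedback is carried by the response function. This offers an explanation of why the approximation of \cite{MT08}, which drops that function, was reported to be poor at $T=0$. For $J_0>0$ the same threshold governs thermal escape: the activation energy is $2(\Delta-\sa\,x_+)+o(\sqrt{\alpha/L})$.

Some questions remain open. The thresholds are sharp only as $\alpha\to0$; for a general $\alpha$ we have the sufficient condition of Theorem \ref{T1}. For $J_0<0$ the activation energy is determined only to leading order. Finally, on the unstable side we have proved that the network moves a macroscopic distance from the frozen-in state, but we have not identified the state in which it settles.

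\begin{thebibliography}{99}
\bibitem{Li74} Little W A 1974 \emph{Math. Biosci.} \textbf{19} 101
\bibitem{GFP85} Goles-Chacc E, Fogelman-Souli\'e F and Pellegrin D 1985 \emph{Discrete Appl. Math.} \textbf{12} 261
\bibitem{FK87} Fontanari J F and K\"oberle R 1987 \emph{Phys. Rev.} A \textbf{36} 2475
\bibitem{MT08} Metz F L and Theumann W K 2008 Instability of frozen-in states in synchronous Hebbian neural networks, arXiv:0805.1839
\bibitem{EO92} Eissfeller H and Opper M 1992 \emph{Phys. Rev. Lett.} \textbf{68} 2094
\bibitem{MT09} Metz F L and Theumann W K 2009 Symmetric sequence processing in a recurrent neural network model with a synchronous dynamics, arXiv:0908.1547
\bibitem{GDM87} Gardner E, Derrida B and Mottishaw P 1987 \emph{J. Physique} \textbf{48} 741
\bibitem{Co00} Coolen A C C 2000 Statistical mechanics of recurrent neural networks II: Dynamics, arXiv:cond-mat/0006011
\bibitem{Ne88} Newman C M 1988 \emph{Neural Networks} \textbf{1} 223
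\bibitem{KP88} Koml\'os J and Paturi R 1988 \emph{Neural Networks} \textbf{1} 239
\bibitem{RST17} Rocchi J, Saad D and Tantari D 2017 \emph{J. Phys. A: Math. Theor.} \textbf{50} 465001
\bibitem{PCS02} Politi A, Ciliberto S and Scorretti R 2002 Failure time in the fiber-bundle model with thermal noise and disorder, arXiv:cond-mat/0206201
\bibitem{HKZ12} Hsu D, Kakade S M and Zhang T 2012 \emph{Electron. Commun. Probab.} \textbf{17} no 52
\bibitem{BBL05} Boucheron S, Bousquet O and Lugosi G 2005 \emph{ESAIM Probab. Stat.} \textbf{9} 323
\bibitem{OD14} O'Donnell R 2014 \emph{Analysis of Boolean Functions} (Cambridge: Cambridge University Press)
\bibitem{RV13} Rudelson M and Vershynin R 2013 \emph{Electron. Commun. Probab.} \textbf{18} no 82
\end{thebibliography}

\end{document}
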